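\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}

\title[The kernel of the fundamental class]{The kernel of the fundamental class
of a curve: Berger's conjecture in bounded multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a reduced curve, Verdier's isomorphism extends across the singular points to the
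fundamental class, a map from K\"ahler differentials to regular differentials. Berger
conjectured in 1963 that this map is never injective at a singular point, and Gao has
recently found a counterexample. We show that in characteristic zero the conjecture is
nevertheless true, in each multiplicity, for all but finitely many semigroups of values.
More precisely, the kernel has length at least $\delta/C-1$, where $\delta$ is the delta
invariant and $C$ is an explicit constant depending only on the multiplicity. The Tjurina
number satisfies the same bound. Nothing is assumed about the equations of the curve,
about gradings, or about smoothability.
\end{abstract}

\maketitle

Throughout, $k$ is an algebraically closed field and rings are commutative $k$-algebras.
A \emph{curve singularity} is a reduced complete noetherian local ring $(R,\fm)$ of
dimension one with residue field $k$. We write $K$ for its total ring of fractions, $\Rb$
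for its normalisation, $\fC=\Ann_R(\Rb/R)$ for the conductor, $\delta=\dim_k\Rb/R$, and
$\Omega_R$ for the universally finite module of differentials. We fix an integer
$e\geq 2$ and set
\[
N=27^{e^3}.
\]
The characteristic of $k$ is assumed to be zero or larger than $N$.

\section{\bf Introduction}

This paper is about what happens to Verdier's isomorphism at a singular point. Nayak and
Sastry \cite[\S\,6 and \S\,9.3]{NS} show that this isomorphism, applied on the smooth locus
of a variety, identifies the dualizing sheaf with the sheaf of regular differentials. For
a curve singularity $R$ this is Rosenlicht's module $\omega_R$. Every K\"ahler differential
is regular, and the resulting map
\[
c_R\colon \Omega_R\lra\omega_R
\]
is the \emph{fundamental class}. Its kernel is the torsion submodule of $\Omega_R$. We put
\[
\tau'=\dim_k\ker c_R,\qquad \tau=\dim_k T^1_R,
\]
where $T^1_R=\Ext^1_R(\Omega_R,R)$ is the module of first order deformations of $R$.

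Berger \cite{Be1} conjectured that $\tau'>0$ whenever $R$ is singular. This was proved for
graded curves by Scheja \cite{Sc}, for smoothable curves by Bassein \cite{Ba}, for curves
of deviation at most three by Ulrich \cite{U}, and for curves in the linkage class of a
complete intersection by Herzog and Waldi \cite{HW}. It is also known in multiplicity at
most nine; see the accounts in \cite{Be2} and \cite{CGW}. Another group of results produces
torsion when the conductor is large, for instance when it contains a small power of $\fm$
\cite{CGW}, \cite{HMM}, \cite{MM}.

The conjecture is false. Gao \cite{Ga} has constructed, in characteristic zero, a singular
curve with $\fC=\fm^{32}$ whose fundamental class is injective. The question therefore
becomes:
\begin{quotation}
\emph{How singular can a curve be if its fundamental class is injective, or has a small
kernel?}
\end{quotation}
In each multiplicity $e\geq2$ there are curves with arbitrarily large $\delta$. The results
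just listed leave open the possibility that, for some $e$, there are counterexamples with
arbitrarily large $\delta$. We show that this does not happen.

\begin{main}
Let $R$ be a curve singularity of multiplicity $e$, and let $s\geq0$. If $\fm^s$
annihilates $\ker c_R$, or if it annihilates $T^1_R$, then
\[
\fm^{N(s+1)}\subset\fC .
\]
Consequently
\[
\min\{\tau',\tau\}\;\geq\;\frac{\delta}{(e-1)N}-1 .
\]
\end{main}

This is Theorem~\ref{thm:main}. It has three consequences, for curves of any fixed
multiplicity.
\begin{enumerate}
\item[{\bf 1.}] Berger's conjecture holds as soon as $\delta>(e-1)N$. The counterexamples
lie in a family of finite type, and they have only finitely many semigroups of values.
\item[{\bf 2.}] The same is true of the conjecture that a singular reduced curve is never
rigid.
\item[{\bf 3.}] Both $\tau'$ and $\tau$ grow at least linearly with $\delta$. Linear lower
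bounds were known for special classes, such as complete intersections (see \cite{Gr}).
Here they hold for every curve.
\end{enumerate}

\subsection{The method}
It is classical that the conductor supplies torsion differentials. If $x$ is a parameter
and $g\in\fC$, then $x\,\dd g/\dd x$ again lies in $\fC$, so that
\[
x\,\dd g-\Bigl(x\frac{\dd g}{\dd x}\Bigr)\dd x\in\ker c_R .
\]
The difficulty in Berger's problem is to show that such elements are not zero, and in
Gao's example they all vanish.

We regard $R$ as a free algebra of rank $e$ over $k[[x]]$, and then forget that its
structure constants are power series. After a base change which splits the algebra, the
conductor is generated by elements $f=\eta\epsilon$, with $\epsilon$ an idempotent and
$\eta$ in the base ring. The hypothesis of the Main Theorem gives a relation of the form
$a\,\dd f\otimes\lambda=0$ among relative differentials, with $a=x^{s+1}$. This relation
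amounts to finitely many polynomial identities, so it is pulled back from a scheme of
finite type which depends only on $e$.

That scheme has many more derivations than $k[[x]]$ does. The relation says that $a$ clears
the pole of the logarithmic derivative of $\eta$ with respect to every one of them
(Proposition~\ref{prop:log}). Hence $a$ vanishes wherever $\eta$ does, and $\eta$ divides a
bounded power of $a$ (Theorem~\ref{thm:uniform}).

Passing to a universal family in order to obtain a uniform exponent is a standard device.
The pairs $(f,\lambda)$ are modelled on Tate's traces for complete intersections
\cite[Appendix]{MR}, which are identified with residues in \cite[\S\,9.1]{NS}. The ideal
generated by $\eta$ is the congruence ideal familiar from Wiles's numerical criterion.

\subsection{What is not proved}
We do not settle Berger's conjecture for Gorenstein curves, and we do not decide whether
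rigid singular curves exist. (The analogous rigidity problem for normal surfaces has been
settled in \cite{CHWY}.) For both questions our theorem only confines the possible
exceptions, in each multiplicity, to a bounded family. The value of $N$ comes from
B\'ezout's theorem and is presumably far too large. We do not know whether the multiplicity
can be replaced by the embedding dimension.

\section{\bf Preliminaries}

\subsection{Transversal parameters}\label{ss:param}
Let $R$ be a curve singularity of multiplicity $e$. Since $k$ is infinite, there is an
$x\in\fm$ with $x\Rb=\fm\Rb$. Put $V=k[[x]]$ and $F=k((x))$. Then $R$ and $\Rb$ are free
$V$-modules of rank $e$. By our assumption on the characteristic we may write
\[
\Rb=\prod_{j=1}^r k[[t_j]],\qquad x=(t_1^{e_1},\dots,t_r^{e_r}),\qquad e_1+\dots+e_r=e,
\]
and $K$ is an \'etale $F$-algebra. Thus $\Omega_R\otimes_RK$ is free on $\dd x$. We also have
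$\Omega_{R/V}=\Omega_R/R\,\dd x$.

The derivation $\theta=x\,\dd/\dd x$ of $K$ acts on the $j$-th factor as
$e_j^{-1}t_j\,\dd/\dd t_j$. It therefore preserves every ideal of $\Rb$. In particular
$\theta(\fC)\subset\fC$.

\subsection{Duality for finite free algebras}\label{ss:duality}
For any ring $V$ and any $V$-algebra $A$ which is finite and free as a module, let
\[
\omega_{A/V}=\Hom_V(A,V),
\]
with the $A$-module structure $(g\mu)(h)=\mu(gh)$. The usual presentation of K\"ahler
differentials gives an exact sequence
\stepcounter{thm}
\begin{equation*}\label{eq:pres}\tag{\thethm}
A\otimes_VA\otimes_V\omega_{A/V}\xrightarrow{\ \partial\ }A\otimes_V\omega_{A/V}
\lra\Omega_{A/V}\otimes_A\omega_{A/V}\lra0 .
\end{equation*}
The second map is $g\otimes\mu\mapsto\dd g\otimes\mu$, and
\[
\partial(g\otimes h\otimes\mu)=gh\otimes\mu-g\otimes h\mu-h\otimes g\mu .
\]

In the situation of \S\,\ref{ss:param}, $\omega_R$ consists of those $\alpha\in K\,\dd x$ for
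which the trace of $g\alpha$ lies in $V\dd x$ for all $g\in R$ (compare
\cite[\S\,9.3]{NS}). The trace identifies $\omega_R$ with $\omega_{R/V}$. The fundamental
class is induced by the localisation map $\Omega_R\to K\,\dd x$, so its kernel is the
$V$-torsion submodule of $\Omega_R$.

\subsection{First order deformations}
The following form of local duality is well known.

\begin{lem}\label{lem:T1}
Let $\Theta$ be the $V$-torsion submodule of $\Omega_R\otimes_R\omega_{R/V}$. Then
$T^1_R\cong\Hom_V(\Theta,F/V)$. In particular $x^s$ annihilates $T^1_R$ if and only if it
annihilates $\Theta$.
\end{lem}

\proof
Write $\omega=\omega_{R/V}$ and $M=\Omega_R\otimes_R\omega$. As $K$ is an injective
$R$-module,
\[
T^1_R=\coker\bigl(\Hom_R(\Omega_R,K)\to\Hom_R(\Omega_R,K/R)\bigr).
\]
We have $K=\Hom_V(\omega,F)$ and $K/R=\Hom_V(\omega,F/V)$. By adjunction
\[
T^1_R=\coker\bigl(\Hom_V(M,F)\to\Hom_V(M,F/V)\bigr).
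\]
The finite $V$-module $M$ is the direct sum of $\Theta$ and a free module, and the assertion
follows.
\qed

\section{\bf Dirac pairs}

\subsection{Definition}
In this section and the next, $V$ is an arbitrary ring and $A$ is a $V$-algebra which is free
of rank $e$. If $V$ is a domain with fraction field $F$, we call $A$ \emph{generically
\'etale} when $A_F=A\otimes_VF$ is \'etale over $F$. Equivalently, the discriminant of $A$ is
not zero.

\begin{defi}
Let $\chi\colon A\to V$ be a homomorphism of $V$-algebras. A \emph{Dirac pair} at $\chi$ is a
pair $(f,\lambda)\in A\times\omega_{A/V}$ such that
\[
gf=\chi(g)f\quad(g\in A),\qquad\text{and}\qquad\lambda(f)=1 .
\]
Its \emph{congruence element} is $\eta=\chi(f)\in V$.
\end{defi}

Thus $f\lambda=\chi$, and $f^2=\eta f$. If $V$ is a domain and $A$ is generically \'etale,
then $A$ is reduced and $f\neq0$. Hence $\eta\neq0$, and $f/\eta$ is an idempotent of $A_F$.

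\begin{rem}
Here is the model for the definition; it is not used in the proofs. Suppose
$A=V[T_1,\dots,T_n]/(g_1,\dots,g_n)$, and write $g_i=\sum_jh_{ij}(T_j-\chi(T_j))$. Let
$f=\det(h_{ij})$, and let $\lambda$ be Tate's trace, so that by \cite[\S\,9.1]{NS}
\[
\lambda(g)=\mathrm{Res}\begin{bmatrix}g\,\dd T_1\wedge\dots\wedge\dd T_n\\
g_1,\dots,g_n\end{bmatrix}.
\]
Cramer's rule and the transformation law for residues show that $(f,\lambda)$ is a Dirac pair.
Its congruence element is the value at $\chi$ of the Jacobian determinant of the $g_i$.
\end{rem}

\subsection{The logarithmic derivative of the congruence element}

\begin{prop}\label{prop:log}
Let $V$ be a domain with fraction field $F$, let $A$ be generically \'etale, and let
$(f,\lambda)$ be a Dirac pair with congruence element $\eta$. Suppose $a\in V$ satisfies
\[
a\,\dd f\otimes\lambda=0\quad\text{in}\quad\Omega_{A/V}\otimes_A\omega_{A/V}.
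\]
Then for every ring $W$ with $V\subset W\subset F$, and every $k$-derivation
$D\colon W\to W$,
\[
a\,\frac{D\eta}{\eta}\in W .
\]
\end{prop}

\proof
The derivation $D$ extends to $F$, and then uniquely to the \'etale $F$-algebra $A_F$. Extend
each $\mu\in\omega_{A/V}$ to an $F$-linear form on $A_F$. Writing $\Omega_{A/k}$ for the
ordinary module of K\"ahler differentials, we obtain a $V$-linear map
\[
\Psi\colon\Omega_{A/k}\otimes_A\omega_{A/V}\lra F,\qquad
\Psi(h\,\dd g\otimes\mu)=\mu(h\,Dg).
\]
The kernel of the surjection
$\Omega_{A/k}\otimes_A\omega_{A/V}\to\Omega_{A/V}\otimes_A\omega_{A/V}$ consists of sums of
elements $\dd v\otimes\mu$ with $v\in V$. For such an element
\[
\Psi(\dd v\otimes\mu)=\mu(1)\,Dv\in W .
\]
The hypothesis therefore gives $a\Psi(\dd f\otimes\lambda)\in W$.

Derivations vanish on idempotents, so $D(f/\eta)=0$, that is, $Df=(D\eta/\eta)f$. Since
$\lambda(f)=1$, we get $\Psi(\dd f\otimes\lambda)=D\eta/\eta$.
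\qed

\begin{rem}
For $V=W=k[[x]]$ the Proposition says at most that $a$ is not a unit. We will instead apply it
over a universal base, and specialise afterwards.
\end{rem}

\section{\bf A uniform bound for the congruence element}

\subsection{The universal algebra}\label{ss:universal}
Fix symbols $b_1,\dots,b_e$, with dual basis $b_1^*,\dots,b_e^*$. Consider the affine space
$\mathbb A^m_k$ with coordinates
\[
\gamma_{ijl},\ u_{ijl}\quad(1\leq i\leq j\leq e,\ 1\leq l\leq e),\qquad
\iota_l,\ \chi_l,\ f_l,\ \lambda_l\quad(1\leq l\leq e),\qquad \eta,\ a .
\]
Here $m=e^3+e^2+4e+2\leq3e^3$, because $e\geq2$. Over the coordinate ring, define a commutative
product on the free module with basis $b_1,\dots,b_e$ by $b_ib_j=\sum_l\gamma_{ijl}b_l$ for
$i\leq j$, and put
\[
\iota=\sum\iota_lb_l,\qquad f=\sum f_lb_l,\qquad
\chi=\sum\chi_lb_l^*,\qquad\lambda=\sum\lambda_lb_l^* .
\]
Let $\mathcal Y\subset\mathbb A^m_k$ be the closed subscheme defined by the following
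conditions, for all indices $i,j,l$:
\begin{enumerate}
\item[(i)] $(b_ib_j)b_l=b_i(b_jb_l)$ and $\iota b_i=b_i$;
\item[(ii)] $\chi(b_ib_j)=\chi_i\chi_j$ and $\chi(\iota)=1$;
\item[(iii)] $b_if=\chi_if$, $\ \lambda(f)=1$ and $\chi(f)=\eta$;
\item[(iv)] $a\,f\otimes\lambda=\sum_{i\leq j}\sum_l u_{ijl}\,
\partial(b_i\otimes b_j\otimes b_l^*)$, with $\partial$ as in \eqref{eq:pres}.
\end{enumerate}
In coordinates, (i)--(iii) are equations of degree at most two, and (iv) consists of equations
of degree at most three.

The scheme $\mathcal Y$ carries a free algebra of rank $e$ together with a Dirac pair
$(f,\lambda)$ whose congruence element is $\eta$. By (iv) and \eqref{eq:pres}, the relation
$a\,\dd f\otimes\lambda=0$ holds on $\mathcal Y$ and after every base change.

Conversely, suppose that over a ring $V$ we are given a free algebra of rank $e$, a Dirac pair,
and an element $a$ with $a\,\dd f\otimes\lambda=0$. Choose a basis. By \eqref{eq:pres}, and
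because $\partial$ is symmetric in its first two arguments, there are elements $u_{ijl}\in V$
satisfying (iv). So the given data are obtained by base change along a homomorphism
$k[\mathcal Y]\to V$.

\begin{lem}\label{lem:degree}
Let $Y$ be an irreducible component of $\mathcal Y$, with its reduced structure, on which $\eta$
is not identically zero. Then $\ord_E(\eta)\leq N$ for every prime divisor $E$ on the
normalisation of $Y$.
\end{lem}

\proof
Let $d=\dim Y$; we may assume $d\geq1$. The variety $Y$ is an irreducible component of the zero
set of $m-d$ general linear combinations of the equations of $\mathcal Y$. The sum of the degrees
of the irreducible components of an intersection of projective hypersurfaces is at most the
product of their degrees \cite[Example~8.4.2]{F}. Hence the closure of $Y$ in $\mathbb P^m_k$ has
degree at most $3^{m-d}\leq N$.

Let $X$ be the normalisation of this closure, and $H$ the pull-back to $X$ of $\mathcal O(1)$.
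Then $H$ is ample and $H^d\leq N$. The coordinate $\eta$ defines a non-zero section of $H$, with
effective divisor $\sum n_EE$, and $n_E=\ord_E(\eta)$ whenever $E$ meets the normalisation of $Y$.
Now
\[
\sum_E n_E\,(E\cdot H^{d-1})=H^d\leq N ,
\]
and each $E\cdot H^{d-1}$ is a positive integer.
\qed

\subsection{The bound}

\begin{thm}\label{thm:uniform}
Let $V$ be an integrally closed domain, $A$ a generically \'etale $V$-algebra which is free of
rank $e$, and $(f,\lambda)$ a Dirac pair with congruence element $\eta$. If $a\in V$ annihilates
the element $\dd f\otimes\lambda$ of $\Omega_{A/V}\otimes_A\omega_{A/V}$, then
\[
a^N\in\eta V .
\]
\end{thm}

\proof
By \S\,\ref{ss:universal} the data come from a homomorphism $k[\mathcal Y]\to V$. Its kernel is
prime, so it contains a minimal prime. The homomorphism therefore factors through a map
\[
\varphi\colon k[Y]\lra V,
\]
where $Y$ is a reduced irreducible component of $\mathcal Y$. Write $\mathbf a$ and
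$\boldsymbol\eta$ for the restrictions to $Y$ of the coordinates $a$ and $\eta$. The discriminant
of the universal algebra and the function $\boldsymbol\eta$ have non-zero images under $\varphi$,
so they are non-zero on $Y$. Thus Proposition~\ref{prop:log} applies to the universal algebra
over the domain $k[Y]$.

Let $\widetilde Y$ be the normalisation of $Y$, and let $E$ be a prime divisor on $\widetilde Y$
with $n=\ord_E(\boldsymbol\eta)>0$. We claim that $\ord_E(\mathbf a)\geq1$. Let $W$ be the local
ring of $\widetilde Y$ at the generic point of $E$, and $\pi$ a uniformiser of $W$. Both
$\widetilde Y$ and $E$ are smooth over $k$ at this point. Hence $\dd\pi$ is part of a basis of the
free module $\Omega_{W/k}$, and there is a $k$-derivation $D$ of $W$ with $D\pi=1$. Writing
$\boldsymbol\eta=w\pi^n$ with $w$ a unit, we find
\[
\frac{D\boldsymbol\eta}{\boldsymbol\eta}=\frac n\pi+\frac{Dw}{w}.
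\]
By Lemma~\ref{lem:degree} we have $1\leq n\leq N$, so $n\neq0$ in $k$. The right side thus has a
pole along $E$. According to Proposition~\ref{prop:log} its product with $\mathbf a$ has none, and
the claim follows.

We conclude that $\ord_E(\mathbf a^N)\geq\ord_E(\boldsymbol\eta)$ for every prime divisor $E$ on
$\widetilde Y$. Since $\widetilde Y$ is normal, $\mathbf a^N/\boldsymbol\eta$ is a regular function
on it, and so is integral over $k[Y]$. As $\varphi(\boldsymbol\eta)=\eta\neq0$, the map $\varphi$
extends to a homomorphism from $k[Y][\boldsymbol\eta^{-1}]$ to the fraction field of $V$. Applying
it to an equation of integral dependence, we see that $a^N/\eta$ is integral over $V$. It therefore
lies in $V$.
\qed

\section{\bf Torsion and the conductor}

\subsection{Differentials of elements of the conductor}
We return to a curve singularity $R$ of multiplicity $e$, with $x$, $V=k[[x]]$ and $\theta$ as in
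\S\,\ref{ss:param}.

\begin{lem}\label{lem:conductor}
Suppose $x^s$ annihilates $\ker c_R$ or $T^1_R$. Then
\[
x^{s+1}\,\dd g\otimes\mu=0\quad\text{in}\quad\Omega_{R/V}\otimes_R\omega_{R/V}
\]
for all $g\in\fC$ and all $\mu\in\omega_{R/V}$.
\end{lem}

\proof
Since $\theta(g)\in\fC\subset R$, the form $\alpha=x\,\dd g-\theta(g)\,\dd x$ is an element of
$\Omega_R$. Its image in $K\,\dd x$ is zero. Thus $\alpha\in\ker c_R$, and $\alpha\otimes\mu$ is a
torsion element of $\Omega_R\otimes_R\omega_{R/V}$. Under the first hypothesis $x^s\alpha=0$. Under
the second, $x^s\alpha\otimes\mu=0$ by Lemma~\ref{lem:T1}. So $x^s\alpha\otimes\mu=0$ in either
case, and it remains to reduce modulo $\dd x$.
\qed

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $R$ be a curve singularity of multiplicity $e$.
\begin{enumerate}
\item[(a)] If $\fm^s$ annihilates $\ker c_R$ or $T^1_R$, then $\fm^{N(s+1)}\subset\fC$.
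\item[(b)] We have $\delta\leq(e-1)N\bigl(\min\{\tau',\tau\}+1\bigr)$.
\end{enumerate}
\end{thm}

\proof
Put $L=N(s+1)$. Let $V'=k[[z]]$, where $z^{e!}=x$, let $F'=k((z))$, and let $A=R\otimes_VV'$. Each
$e_j$ divides $e!$, so the \'etale algebra $A\otimes_{V'}F'=K\otimes_FF'$ is a product of $e$ copies
of $F'$. Let $\epsilon_1,\dots,\epsilon_e$ be its primitive idempotents. The integral closure of $V'$
in it is $\overline A=\bigoplus_iV'\epsilon_i$, and
\[
A\subset\Rb\otimes_VV'\subset\overline A .
\]

Fix $i$, and let $\chi\colon A\to V'$ be the $i$-th projection. The $V'$-module $A\cap F'\epsilon_i$
has rank one, and the quotient of $A$ by it is torsion free. It is therefore a direct summand of $A$,
generated by an element $f=\eta\epsilon_i$ with $\eta\in V'$. Choose $\lambda\in\omega_{A/V'}$ with
$\lambda(f)=1$. Then $(f,\lambda)$ is a Dirac pair at $\chi$ with congruence element $\eta$.

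We have $f\overline A=V'f\subset A$, so $f$ annihilates $(\Rb/R)\otimes_VV'$. Annihilators of finite
modules commute with flat base change, whence
\[
f\in\fC\otimes_VV' .
\]
Moreover
\[
\Omega_{A/V'}\otimes_A\omega_{A/V'}=(\Omega_{R/V}\otimes_R\omega_{R/V})\otimes_VV' .
\]
Under this identification $\dd f\otimes\lambda$ is a $V'$-linear combination of elements
$\dd g\otimes\mu$ with $g\in\fC$ and $\mu\in\omega_{R/V}$. By Lemma~\ref{lem:conductor} it is
annihilated by $a=x^{s+1}$. Theorem~\ref{thm:uniform} now gives $x^L\in\eta V'$, that is,
$x^L\epsilon_i\in A$.

This holds for every $i$, so $x^L\overline A\subset A$. In particular $x^L$ annihilates
$(\Rb/R)\otimes_VV'$, and by faithful flatness it annihilates $\Rb/R$. Since
$\fm^L\Rb=x^L\Rb$, this proves (a).

For (b), recall that a module of length $s$ is annihilated by $\fm^s$. So (a) applies with
$s=\min\{\tau',\tau\}$. The element $1$ is part of a $V$-basis of $\Rb$, and hence $\Rb/R$ is a
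quotient of $(V/x^LV)^{e-1}$. Thus $\delta\leq(e-1)L$.
\qed

\begin{rem}
The shape of the estimate cannot be improved. Gao's curve has $\tau'=0$ and $\delta>0$, so the term
$+1$ is needed. The plane curves $y^e=x^n$ have $\tau'=\tau\leq2\delta$, so linear growth is the
most one can ask for.
\end{rem}

\section{\bf Applications}

\subsection{Berger's conjecture and rigidity}
Recall that $R$ is \emph{rigid} if $T^1_R=0$. The \emph{semigroup of values} of $R$ is the set of
vectors $(\ord_{t_1}g,\dots,\ord_{t_r}g)\in\mathbb N^r$, where $g$ runs over the non-zerodivisors of
$R$.

\begin{cor}\label{cor:berger}
Let $R$ be a curve singularity of multiplicity $e$. If $\fm^N\not\subset\fC$, and in particular if
$\delta>(e-1)N$, then $\Omega_R$ has non-zero torsion and $R$ is not rigid.
\end{cor}

\proof
If $\tau'=0$ or $\tau=0$, then Theorem~\ref{thm:main} gives $\fm^N\subset\fC$ and
$\delta\leq(e-1)N$.
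\qed

\begin{cor}\label{cor:bounded}
Fix $s\geq0$. There is a projective $k$-scheme whose closed points parametrise curve singularities,
among which occur, up to isomorphism, all those of multiplicity $e$ with $\min\{\tau',\tau\}\leq s$.
These singularities have only finitely many semigroups of values.
\end{cor}

\proof
Put $L=N(s+1)$. There are finitely many choices of $(e_1,\dots,e_r)$, and we fix one. This fixes
$\Rb$ and the ideal $\mathfrak b=x\Rb$. The subspaces of the finite dimensional space
$\mathfrak b/\mathfrak b^L$ which are closed under multiplication are parametrised by a closed
subscheme of a finite union of Grassmannians. If $\mathfrak n\subset\mathfrak b$ is the inverse image
of such a subspace, then $k+\mathfrak n$ is a curve singularity. By Theorem~\ref{thm:main}, each $R$
under consideration satisfies $\mathfrak b^L\subset\fm\subset\mathfrak b$, and so is of this form.

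Since $\mathfrak b^L\subset R$, a vector $(v_j)$ lies in the semigroup of values of $R$ if and only if
the vector $(\min\{v_j,Le_j\})$ does. The semigroup is therefore determined by its intersection with
a fixed finite set.
\qed

\medskip

In particular, for all but finitely many numerical semigroups of multiplicity $e$, every branch with
that semigroup satisfies Berger's conjecture and has a non-trivial first order deformation.

\subsection{The Milnor number}
In characteristic zero the Milnor number of a curve singularity with $r$ branches is
$\mu=2\delta-r+1$ \cite{BG}. Theorem~\ref{thm:main}\,(b) thus gives the following.

\begin{cor}
In characteristic zero, every curve singularity of multiplicity $e$ satisfies
\[
\mu\leq2(e-1)N(\tau+1)\qquad\text{and}\qquad\mu\leq2(e-1)N(\tau'+1).
\]
\end{cor}

\end{document}
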